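\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Ta}[1]{\mathsf{Ta}^{#1}}
\newcommand{\Tawg}[1]{\mathsf{Ta}^{#1}_{\mathrm{wg}}}
\newcommand{\Catwg}[1]{\mathsf{Cat}^{#1}_{\mathrm{wg}}}
\newcommand{\CatS}[2]{\mathsf{Cat}^{#1}_{\mathrm{wg},#2}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\uk}{\underline{k}}
\newcommand{\dop}{\Delta^{\mathrm{op}}}
\newcommand{\rB}{\mathrm{B}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
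\DeclareMathOperator{\Enr}{Cat}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\cosk}{cosk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Weak $n$-Categories and Weakly Globular $n$-Fold Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weakly globular $n$-fold categories and their strict functors present
the $\infty$-category of weak $n$-categories, for every finite $n$ and for
$n=\omega$. Any one of the globularity conditions of a strict $n$-category can be
kept without loss, but no two can. Weakly globular $n$-fold categories satisfy the
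axioms of a model category other than bicompleteness, while for finite $n\ge2$ no model
structure on all $n$-fold categories has weakly globular fibrant objects and the same
equivalences between weakly globular objects.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the homotopy theory of weakly globular $n$-fold categories
in every dimension $n\le\omega$, and we find exactly how many of the globularity
conditions have to be weakened.

\subsection{Weak globularity}
A strict $n$-category is an $n$-fold category which satisfies $n-1$ globularity
conditions: for $0\le i\le n-2$, its $(n-i-1)$-fold category of $i$-cells is a set.
Weak globularity keeps all compositions strict and asks only that these structures be
equivalent to sets. It first appeared in algebraic models of homotopy types, see
\cite{Pa09} and \cite{BP}. Paoli and Pronk \cite{PP} applied it to $2$-categories.
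Their main theorem is a biequivalence between weakly globular double categories and
Tamsamani weak $2$-categories, both taken with pseudo-morphisms.

The strongest extension known to us is due to Paoli \cite{Pa16}, \cite{Pa19}. For
finite $n$ she defines the category $\Catwg n$ of weakly globular $n$-fold categories
and compares it with the category $\Ta n$ of Tamsamani $n$-categories \cite{Ta}, inside
a common enlargement $\Tawg n$. She obtains an equivalence of ordinary categories
\[
 \Catwg n/\!\sim^n\;\simeq\;\Ta n/\!\sim^n
\]
after inverting the $n$-equivalences. This describes weak functors up to equivalence.
It does not describe the higher homotopy groups of the spaces of weak functors, nor
coherent diagrams and their limits, and it does not reach untruncated structures.

\subsection{Rigidification}
Let $\calW_n$ be the $\infty$-category of weak $n$-categories, obtained from sets by
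$n$-fold weak enrichment \cite{GH}. Let $\calW_\omega$ be that of
$(\infty,\infty)$-categories, with inductive equivalences. We define $\Catwg\omega$ as
the category of sequences of weakly globular $n$-fold categories, each the truncation
of the next. Throughout, $[W^{-1}]$ denotes the $\infty$-categorical localization at
the $n$-equivalences.

\begin{thma}
For every $0\le n\le\omega$, the inclusions and a realization functor $|-|$ induce
equivalences of $\infty$-categories
\[
 \Catwg n[W^{-1}]\simeq\Tawg n[W^{-1}]\simeq\Ta n[W^{-1}]\simeq\calW_n .
\]
Every coherent diagram in $\calW_n$ indexed by a small category is the realization of
a strictly commutative diagram of strict functors in $\Catwg n$.
\end{thma}

For finite $n$, the comparison of the Tamsamani--Simpson model with $\calW_n$ is due to
Haugseng \cite{H15}, building on \cite{Si}. It is reproved here because our argument
treats the three models together. We do not use the comparison theorems of \cite{PP}
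and \cite{Pa19}; the former is recovered in Remark \ref{recover}.

The proof rests on the following description. Choosing a set of objects for a weak
$n$-category turns it into a simplicial object of $\calW_{n-1}$. Choosing a simplicial
set of objects for the latter gives a bisimplicial object of $\calW_{n-2}$, and so on.
We show that a weakly globular $n$-fold category is the same thing as a weak
$n$-category with $n$ successive choices of this kind, each of which is a strict
multiple category. Such choices exist, since coproducts of representables are strict,
and they form a contractible category.

The last of these steps is Power's strictification \cite{Po}, as used in \cite{PP}.
Coproducts of representables play a similar part in the work of Caviglia and Horel
\cite{CH}, whose strict models are internal to simplicial sets. Treating the choice of
objects as extra structure is the point of view of \cite{GH} and \cite{AF}.

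\subsection{The strict globularity conditions}
It is natural to ask whether all the globularity conditions must be relaxed. For a set
$S$ of integers $i$ with $0\le i<n-1$, let $\CatS nS\subset\Catwg n$ consist of the
objects which are strictly globular in the dimensions $i\in S$.

\begin{thmb}
For $2\le n\le\omega$ the following are equivalent.
\begin{itemize}
\item[i)] $S$ has at most one element.
\item[ii)] Realization induces an equivalence $\CatS nS[W^{-1}]\simeq\calW_n$.
\item[iii)] Every $n$-type (every space, if $n=\omega$) is the realization of an
object of $\CatS nS$.
\end{itemize}
\end{thmb}

For finite $n$ the case $S=\{0\}$ says that categories strictly enriched in
$(\Catwg{n-1},\times)$ present all weak $n$-categories. This contains the
strictification of bicategories. Its closest predecessor in higher dimensions is the
model of connected $n$-types in \cite{Pa09}. The case $n=3$, $S=\{0,1\}$ is the known
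fact that the $3$-type of $S^2$ has no strict model \cite{Si}. For a
semi-strictification of a different kind, see \cite{ChH}.

\subsection{Model structures}
The form of Theorem A that one would most like is a Quillen model structure on $n$-fold
categories whose fibrant objects are weakly globular. The model structures of
\cite{FPP}, \cite{FP} and \cite{MSV} serve other purposes. We show that the desired one
does not exist, although its factorizations and lifting properties are all available
inside $\Catwg n$.

\begin{thmc}\leavevmode
\begin{itemize}
\item[a)] For $0\le n\le\omega$, the category $\Catwg n$ with the $n$-equivalences
satisfies the axioms of a model category other than the existence of limits and
colimits. All objects are fibrant. Products and pullbacks along fibrations exist and
are preserved by realization.
\item[b)] For $2\le n<\omega$, there is no model structure on $n$-fold categories in
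which every fibrant object is weakly globular and the weak equivalences between weakly
globular objects are the $n$-equivalences.
\end{itemize}
\end{thmc}

\subsection{Outline of the paper}
Section \ref{covers} contains a criterion for localizations and three constructions of
covers. Section \ref{towers} studies towers of covers of a weak $n$-category, and
Section \ref{wg} identifies the three models among these towers. Theorems A and B are
proved in Section \ref{rigid}, and Theorem C in Section \ref{model}. Section \ref{grpd}
specializes to homotopy types and to $(\infty,m)$-categories.

\section{Localizations and covers}\label{covers}

In this section we prove two general lemmas. Diagrams, limits and colimits in an
$\infty$-category are always homotopy coherent. Sets are regarded as discrete spaces,
so a coherent diagram of sets is an ordinary one. Large categories are regarded as
small in a larger universe.

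\subsection{A criterion for localizations}
A functor $F\colon\calA\to\calB$ of $\infty$-categories is a \emph{localization} if it
induces an equivalence $\calA[W^{-1}]\to\calB$, where $W$ is the class of maps which
$F$ inverts. We use the theorem of Mazel-Gee \cite[Theorem 3.8]{MG}, see also
\cite{AC}: naturally in the pair $(\calA,W)$, the $\infty$-category $\calA[W^{-1}]$ is
the one associated to the simplicial space $[m]\mapsto\rB\Fun([m],\calA)^W$. Here $\rB$
is the classifying space, and the superscript selects the natural transformations with
components in $W$.

For $\sigma\colon K\to\calB$, let $\calL_\sigma$ be the $\infty$-category of
\emph{lifts} of $\sigma$, that is, the fiber of $\Fun(K,\calA)\to\Fun(K,\calB)$ over
$\sigma$. The next lemma is a variant of the key lemma of Hinich \cite{Hi}.

\begin{lemma}\label{criterion}
Suppose that $\calL_\sigma$ is non-empty and connected for every small category $K$ and
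every $\sigma\colon K\to\calB$. Then $F$ is a localization, and so is its pullback to
any full subcategory of $\calB$.
\end{lemma}

\begin{proof}
View $\calL_\sigma$ as a quasi-category, and let $T$ be a finite simplicial subset. The
category $Q$ of simplices of $T$ has a weak homotopy equivalence $Q\to T$. Now
$\Fun(Q,\calL_\sigma)$ is the $\infty$-category of lifts of $Q\times K\to K\to\calB$,
so it is connected. Hence $Q\to T\to\calL_\sigma$ is homotopic to a constant map on
classifying spaces. As $T$ is arbitrary, $\calL_\sigma$ is weakly contractible.

The functor $\Fun([m],\calA)^W\to\Map([m],\calB)$ has an $\infty$-groupoid as target
and the $\calL_\sigma$ as fibers, so it is a weak homotopy equivalence. The first claim
follows from Mazel-Gee's theorem, applied to $(\calA,W)$ and to $\calB$ with its
equivalences. The hypothesis passes to pullbacks to full subcategories.
\end{proof}

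\subsection{Covers of multisimplicial spaces}
We write $\uk=(k_1,\dots,k_j)$ for an object of $\Delta^j$, and say that it is on the
\emph{boundary} if some $k_d$ is $0$. A $j$-simplicial object is \emph{Segal} if its
Segal maps in all $j$ directions are equivalences. Thus the Segal $j$-simplicial sets
are the $j$-fold categories. They include the representables and are closed under
limits and coproducts.

A map of spaces is \emph{surjective} if it is so on $\pi_0$. A \emph{cover} of a
diagram of spaces $E$ is a diagram of sets $A$ with an objectwise surjective map
$A\to E$. A diagram of sets is \emph{free} if it is a coproduct of representables.
Every diagram of spaces on a small category has a free cover: choose a point in each
component of each value and apply the Yoneda lemma.

\begin{lemma}\label{cover}
Let $K$ be a small category and $E$ a $K$-diagram of $j$-simplicial spaces.
\begin{itemize}
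\item[a)] $E$ has a cover by a $K$-diagram of $j$-fold categories.
\item[b)] Let $1\le d\le j$. If $E$ is Segal, and is set-valued where $k_d=0$, then
the cover in a) can be chosen bijective where $k_d=0$.
\item[c)] If some map $D\to E$ from a diagram of sets is an equivalence on the
boundary, then $E$ has a cover which is an equivalence on the boundary.
\end{itemize}
\end{lemma}

\begin{proof}
a) The value of a free cover at an object of $K$ is a free $j$-simplicial set, hence a
$j$-fold category.

b) The forgetful functor from Segal spaces to graphs of spaces has a left adjoint. It
sends $G\rightrightarrows O$ to a Segal space with objects $O$ and morphisms
$\coprod_{m\ge0}G_m$, where $G_0=O$ and $G_m=G\times_O\dots\times_OG$ has $m$ factors;
see \cite{H18}.

Using direction $d$, view $E$ as a diagram of Segal spaces $E_\bullet$ indexed by
$K\times(\Delta^{j-1})^{\mathrm{op}}$. Put $O=E_0$, choose a free cover $G\to E_1$,
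and let $A\to E$ be adjoint to the resulting map of graphs. Then $A_0=O$, and for
$l\ge1$
\[
 A_l=\coprod_{m_1,\dots,m_l\ge0}G_{m_1+\dots+m_l}.
\]
So $A$ is set-valued and Segal in direction $d$. It is Segal in the other directions
because $G$ and $O$ are, and $A_l$ is built from them by limits and coproducts. Since
$O$ is set-valued, $\pi_0E_l=\pi_0E_1\times_O\dots\times_O\pi_0E_1$. Hence $A\to E$ is
a cover.

c) Let $P\to E$ be a free cover. For non-empty $T\subset\{1,\dots,j\}$, let
$P_T\subset P$ consist of the elements which are degenerate from degree $0$ in every
direction in $T$. We have $P_T\cap P_{T'}=P_{T\cup T'}$, so the union $\partial P$ of
the $P_T$ is their homotopy colimit. For $d\in T$ the diagram $P_T$ is constant in
direction $d$, so it is the left Kan extension of its restriction to $k_d=0$.
Therefore $\Map(P_T,D)\simeq\Map(P_T,E)$, and hence
$\Map(\partial P,D)\simeq\Map(\partial P,E)$.

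Thus $\partial P\to E$ factors through $D$, and we get a surjective map
$A=P\sqcup_{\partial P}D\to E$. This homotopy pushout is set-valued because
$\partial P\to P$ is injective. On the boundary $\partial P=P$, so there $A=D$.
\end{proof}

\section{Weak $n$-categories and towers of covers}\label{towers}

In this section we describe a multisimplicial object by a weak higher category and a
sequence of covers. We first recall the standard facts that we need.

\subsection{Segal categories and completion}
Write $\Enr(\calV)$ for the $\infty$-category of $\infty$-categories enriched in a
cartesian $\infty$-category $\calV$. Let $\calC_0$ be the $\infty$-category of spaces
and $\calC_{n,0}$ that of $n$-types, and put
\[
 \calC_{m+1}=\Enr(\calC_m),\qquad \calC_{n+1,m+1}=\Enr(\calC_{n,m}),\qquad
 \calW_n=\calC_{n,n}.
\]
Let $\calC=\calW_\omega$ be the limit of the $\calC_m$ along the core functors, which
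are right adjoint to the inclusions. All these are full subcategories of $\calC$,
closed under limits and coproducts. An object of $\calC$ over a set is the coproduct
of its fibers. We write $\iota\colon\calC\to\calC_0$ for the core.

We use the following description. There is a limit-preserving, fully faithful functor
$Y\mapsto Y_\bullet$ from $\calC$ to the Segal simplicial objects of $\calC$ whose term
of degree $0$ is a space. Its image consists of the complete ones. Here $Y_0=\iota Y$,
the fibers of $Y_1\to Y_0\times Y_0$ are the hom objects $Y(a,b)$, and $Y_\bullet$ is
constant if $Y$ is a space. This functor has a left adjoint $c$, the
\emph{completion}. The unit is fully faithful and essentially surjective, and $c$
inverts exactly the fully faithful and essentially surjective maps. For $\calC_{m+1}$
and simplicial objects of $\calC_m$, see \cite[Theorem 1.2.13]{Lu}, \cite[\S5]{GH} and
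\cite[\S7]{H15}. The statements pass to the limit $\calC$, because cores preserve
limits, completeness and essential surjectivity; compare \cite{Go}. For each of the
subcategories $\calV\subset\calC$ above, $\Enr(\calV)$ consists of the $Y$ with all
$Y(a,b)$ in $\calV$.

A \emph{Segal category} is a Segal simplicial object $X$ of $\calC$ such that $X_0$ is
a set. Given $Y\in\calC$, a set $A$ and a map $A\to\iota Y$, we define a Segal category
by
\begin{equation}\label{nerve}
 N(A,Y)_m=Y_m\times_{Y_0^{m+1}}A^{m+1}\simeq
 \coprod_{a_0,\dots,a_m\in A}Y(a_0,a_1)\times\dots\times Y(a_{m-1},a_m).
\end{equation}
By the first formula $N$ preserves limits of pairs $(A,Y)$, and by the second it
preserves coproducts. If $Y$ is a space, $N(A,Y)$ is the \v Cech nerve of $A\to Y$.

\begin{lemma}\label{pairs}\leavevmode
\begin{itemize}
\item[a)] The functor $X\mapsto(X_0,cX)$ is an equivalence from Segal categories to
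pairs $(A,Y)$ in which $A$ covers $\iota Y$. Its inverse is $N$.
\item[b)] Segal categories are closed under products and coproducts, and $c$ preserves
these. For $\calV$ as above, $X$ has values in $\calV$ if and only if
$cX\in\Enr(\calV)$.
\item[c)] The functor $c$ from Segal categories with values in $\calV$ to
$\Enr(\calV)$ is a localization.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have $N(A,Y)=Y_\bullet\times_{\cosk_0Y_0}\cosk_0A$. So a map $X\to N(A,Y)$
consists of maps $cX\to Y$ and $X_0\to A$ which are compatible over $\iota Y$. Thus
$N$, defined on all pairs, is right adjoint to $X\mapsto(X_0,cX)$. The unit is an
equivalence because $X\to(cX)_\bullet$ is fully faithful. The map
$N(A,Y)\to Y_\bullet$ is fully faithful, so the counit is an equivalence exactly when
$A$ covers $\iota Y$.

b) This follows from a) and \eqref{nerve}, as products and coproducts of covers are
covers.

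c) By a), the lifts of a diagram $Y$ are the covers of $\iota Y$. One exists, and any
two map to their coproduct. Apply Lemma \ref{criterion}.
\end{proof}

\subsection{Truncation}
Let $T\colon\calV\to\calV'$ preserve finite products and coproducts. Then $T$ preserves
sets and fiber products over sets. Applied levelwise, it preserves Segal categories and
the maps inverted by $c$. By Lemma \ref{pairs} it induces the usual change of
enrichment $T_*\colon\Enr(\calV)\to\Enr(\calV')$, with $T_*c\simeq cT$, and $T_*$ again
preserves finite products and coproducts.

Define $h_n\colon\calC\to\calW_n$ by $h_0=\pi_0\iota$ and $h_{n+1}=(h_n)_*$. Thus
$h_1Y$ is the homotopy category of $Y$, we have $h_nh_{n+1}\simeq h_n$, and on Segal
categories
\begin{equation}\label{hc}
 h_{n+1}\,c\simeq c\,h_n .
\end{equation}
The following form of Postnikov convergence is needed only for $n=\omega$.

\begin{proposition}\label{postnikov}
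The functors $h_n$ induce an equivalence $\calC\simeq\lim_n\calW_n$.
\end{proposition}

\begin{proof}
For $n\ge m$, let $t_n\colon\calC_m\to\calC_{n,m}$ be the reflection obtained from
Postnikov truncation by change of enrichment. It commutes with cores. Indeed, for
$Y\in\calC_1$ the map $\iota Y\to\iota t_nY$ is bijective on components and is
$(n-1)$-truncation on path spaces, and the general case follows by enrichment. In
particular $t_n$ does not change $\pi_0\iota$.

We show by induction that $\calC_m\simeq\lim_n\calC_{n,m}$. For $m=0$ this is the
convergence of Postnikov towers. Assume it for $m$. Then the $\infty$-category $\calG$
of Segal categories with values in $\calC_m$ is the limit of those with values in
$\calC_{n,m}$. By Lemma \ref{pairs}, an object of $\calG$ is therefore an object
$(Y^n)$ of $\lim_n\calC_{n,m+1}$, with a map from a set to $\lim_n\iota Y^n$ which
covers every $\iota Y^n$. The transition maps are bijective on $\pi_0$, so any cover of
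$\lim_n\iota Y^n$ has this property. As in Lemma \ref{pairs} c), it follows that
$\calG\to\lim_n\calC_{n,m+1}$ is a localization. By the inductive hypothesis it inverts
exactly the fully faithful and essentially surjective maps. So does the localization
$c\colon\calG\to\calC_{m+1}$, and this completes the induction.

Finally $\calC\simeq\lim_m\lim_{n\ge m}\calC_{n,m}\simeq\lim_n\calC_{n,n}$, because the
diagonal is cofinal. The projection to $\calC_{n,n}$ is the core followed by $t_n$,
which is $h_n$.
\end{proof}

\subsection{Towers of covers}

\begin{definition}
Let $\calR_0=\calC$. Let $\calR_{j+1}$ be the full subcategory of those
$(j+1)$-simplicial objects $X$ of $\calC$ for which $X_{\uk,\bullet}$ is a Segal
category for all $\uk\in\Delta^j$, and $cX\colon\uk\mapsto c(X_{\uk,\bullet})$ lies in
$\calR_j$. For $X\in\calR_j$ put
\[
 X^{(l)}=c^{\,j-l}X\quad(l\le j),\qquad A^lX=X^{(l+1)}_{\bullet,0}\quad(l<j),\qquad
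 |X|=X^{(0)}.
\]
We call $|X|$ the \emph{realization} of $X$. For finite $n$, let
$\sfR^n\subset\calR_n$ consist of the set-valued objects; this is a full subcategory of
the ordinary category of $n$-simplicial sets. Let $\sfR^\omega=\lim_j\calR_j$, the
limit being taken along $c$.
\end{definition}

Lemma \ref{pairs} gives the description on which everything below depends:
\begin{equation}\label{step}
 \calR_{j+1}\simeq\{(A,Y)\mid Y\in\calR_j,\ A\text{ a $j$-simplicial set covering }
 \iota Y\}.
\end{equation}
It also shows that realization preserves products and coproducts, and that
$X\in\calR_n$ lies in $\sfR^n$ if and only if $|X|\in\calW_n$.

\begin{lemma}\label{basic}
Let $X\in\calR_j$.
\begin{itemize}
\item[a)] $X$ is set-valued on the boundary.
\item[b)] If $A^lX$ is an $l$-fold category for all $l<j$, then $X$ is Segal.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$, writing $X=N(A,Y)$. For a), $X_{\uk,0}=A_{\uk}$ is a set. If
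$\uk$ is on the boundary, then $X_{\uk,\bullet}$ is the \v Cech nerve of a map of sets.
For b), $X$ is Segal in the last direction by definition, and in the others because
$A$ and $Y$ are Segal and $N$ preserves limits.
\end{proof}

Let $p$ send a simplicial set to the set of isomorphism classes of objects of its
fundamental category. For an $n$-simplicial set $X$, let $pX$ be obtained by applying
$p$ in the last direction, and put $p^{(j)}X=p^{n-j}X$.

\begin{lemma}\label{trunc}\leavevmode
\begin{itemize}
\item[a)] Let $X\in\sfR^n$ and $j\le n<\omega$. Then $p^{(j)}X=h_0X^{(j)}$. This lies
in $\sfR^j$ and has realization $h_j|X|$. For $j<n$ we have
$A^jX=(p^{(j+1)}X)_{\bullet,0}$.
\item[b)] The functor $X\mapsto(h_0X^{(n)})_n$ is an equivalence from $\sfR^\omega$ to
the category of sequences $X^n\in\sfR^n$ with isomorphisms $pX^{n+1}\cong X^n$.
\end{itemize}
\end{lemma}

\begin{proof}
a) On nerves of categories $p=h_0c$. By \eqref{hc},
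\[
 p\,h_0X^{(j+1)}=h_0h_1cX^{(j+1)}=h_0X^{(j)},
\]
and the successive completions of $h_0X^{(j)}$ are the $h_lX^{(j-l)}$. The last formula
holds because $h_0$ fixes sets.

b) For $j\le n$, let $\calR^n_j\subset\calR_j$ consist of the objects with values in
$\calW_{n-j}$. By \eqref{hc}, $h_{n-j}$ maps $\calR_j$ to $\calR_j^n$, compatibly with
$c$. By Proposition \ref{postnikov}, a simplicial object is a Segal category as soon as
all its images under the $h_r$ are. Induction on $j$ now gives
$\calR_j\simeq\lim_n\calR^n_j$. By cofinality
$\sfR^\omega\simeq\lim_n\calR^n_n=\lim_n\sfR^n$, with transition functors $h_0c=p$.
\end{proof}

For $X\in\sfR^\omega$ we write $p^{(j)}X$ for the $j$-th term of this sequence. The
formulas in a) then remain valid.

\section{Weakly globular $n$-fold categories}\label{wg}

In this section we recall the three models from \cite{Pa19}, with the inductive
truncation conditions written out, and we express them in terms of covers.

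\subsection{The definitions}
Every set is \emph{homotopically discrete}. For $n\ge1$, an $n$-simplicial set $X$ is
homotopically discrete if it is an $n$-fold category, $X_{\uk,\bullet}$ is an
equivalence relation for each $\uk\in\Delta^{n-1}$, and $pX$ is homotopically discrete.
In that case the quotient maps compose to a map $\gamma\colon X\to X^d$, where
$X^d=p^{(0)}X$ is viewed as a constant object.

\begin{definition}\label{defta}
Let $\Tawg0=\Set$, with the bijections as $0$-equivalences. For $n\ge1$, an
$n$-simplicial set $X$ lies in $\Tawg n$ if every $X_k$ lies in $\Tawg{n-1}$, $X_0$ is
homotopically discrete, and the induced Segal maps
\[
 X_k\to X_1\times_{X_0^d}\dots\times_{X_0^d}X_1\qquad(k\ge2)
\]
are $(n-1)$-equivalences. Let $X(a,b)$ be the fiber of $X_1$ over
$(a,b)\in X_0^d\times X_0^d$. A map $f\colon X\to X'$ is an \emph{$n$-equivalence} if
$pf$ and all the maps $X(a,b)\to X'(fa,fb)$ are $(n-1)$-equivalences.
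\end{definition}

This makes sense because these categories are closed under finite products, coproducts
and summands, and $p$ maps $\Tawg n$ to $\Tawg{n-1}$; see \cite{Pa19}.

\begin{definition}
An object $X\in\Tawg n$ is a \emph{weakly globular $n$-fold category} if $p^{(j)}X$ is
a $j$-fold category for every $j\le n$. For $0\le i\le n-2$, an $n$-simplicial set $X$
is \emph{globular in dimension $i$} if $X_{\uk,0}$ is a constant multisimplicial set
for every $\uk\in\Delta^i$. We obtain three full subcategories of $\Tawg n$:
\begin{itemize}
\item $\Catwg n$, the weakly globular $n$-fold categories;
\item $\CatS nS$, those which are moreover globular in the dimensions $i\in S$;
\item $\Ta n$, the objects of $\Tawg n$ which are globular in all dimensions.
\end{itemize}
For $n=\omega$, an object of any of these four categories is a sequence of objects
$X^n$ of the corresponding finite-dimensional ones, with isomorphisms
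$pX^{n+1}\cong X^n$. An \emph{$\omega$-equivalence} is a compatible sequence of
$n$-equivalences.
\end{definition}

The objects of $\Catwg2$ are the weakly globular double categories of \cite{PP}. Since
$p$ preserves finite products and coproducts, for finite $n$ the objects of
$\CatS n{\{0\}}$ are the categories enriched in $\Catwg{n-1}$.

\subsection{Description by covers}

\begin{proposition}\label{describe}
Let $n$ be finite and let $X$ be an $n$-simplicial set.
\begin{itemize}
\item[a)] $X$ is homotopically discrete if and only if $X\in\sfR^n$, $|X|$ is a set,
and every $p^{(j)}X$ is a $j$-fold category. In this case $|\gamma|$ is an equivalence.
\item[b)] $X\in\Tawg n$ if and only if $X\in\sfR^n$ and $X_{\uk,0}$ is homotopically
discrete for all $i<n$ and $\uk\in\Delta^i$.
\item[c)] A map $f$ in $\Tawg n$ is an $n$-equivalence if and only if $|f|$ is an
equivalence.
\item[d)] $X\in\Catwg n$ if and only if $X\in\sfR^n$ and $A^jX$ is a $j$-fold category
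for all $j<n$.
\item[e)] An object $X\in\sfR^n$ is globular in dimension $i$ if and only if, for
$i<j<n$, the cover $A^jX\to\iota X^{(j)}$ is bijective where $k_{i+1}=0$.
\end{itemize}
Moreover $\Tawg\omega\subset\sfR^\omega$, and c), d), e) hold for $n=\omega$.
\end{proposition}

\begin{proof}
a) An equivalence relation is the \v Cech nerve of its quotient map, so its completion
is its quotient. Hence, if $X$ is homotopically discrete, then $X\in\sfR^n$ and
$X^{(j)}=p^{(j)}X$ for all $j$. In particular $|\gamma|$ is an equivalence.
Conversely, let $|X|$ be a set. By \eqref{step} and induction, each $X^{(j+1)}$ is
levelwise the \v Cech nerve of a surjection of sets. So it is levelwise an equivalence
relation, with quotient $X^{(j)}$.

b) and c) We prove these together by induction, the case $n=0$ being trivial. By
definition, $X\in\sfR^n$ if and only if every $X_k$ lies in $\sfR^{n-1}$ and
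$[k]\mapsto|X_k|$ is a Segal category. So both conditions in b) imply that $X_0$ is
homotopically discrete and that every $X_k$ lies in $\Tawg{n-1}$. Assume this.
Realization preserves products and coproducts, so by a) it takes the induced Segal maps
of $X$ to the Segal maps of $[k]\mapsto|X_k|$. Now b) follows from b) and c) for $n-1$.

For the same reason $|X|(a,b)\simeq|X(a,b)|$. So $|f|$ is fully faithful if and only if
the maps $X(a,b)\to X'(fa,fb)$ are $(n-1)$-equivalences. If $f$ is an $n$-equivalence,
then $h_0|f|=p^{(0)}f$ is also bijective, and $|f|$ is an equivalence. If $|f|$ is an
equivalence, then so is $|pf|\simeq h_{n-1}|f|$, and $pf$ is an $(n-1)$-equivalence.

d) Necessity follows from b) and the formula $A^jX=(p^{(j+1)}X)_{\bullet,0}$.
Conversely, this formula gives $A^l(p^{(j)}X)=A^lX$ for $l<j$. So $p^{(j)}X$ is a
$j$-fold category by Lemma \ref{basic}. For $\uk\in\Delta^i$, the object $X_{\uk,0}$
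lies in $\sfR^{n-i-1}$. Its realization is the set $(A^iX)_{\uk}$, and its truncations
are the multiple categories $(p^{(j)}X)_{\uk,0}$ with $j>i$. By a) it is homotopically
discrete, and so $X\in\Tawg n$ by b).

e) Let $U=X_{\uk,0}$ with $\uk\in\Delta^i$. Then $|U|$ is a set and
$U^{(l)}=X^{(i+1+l)}_{\uk,0}$. Each $U^{(l+1)}$ is the \v Cech nerve of the cover
$A^lU\to U^{(l)}$. If all these covers are bijective, $U$ is constant. If $U$ is
constant, then so is every $U^{(l+1)}$, and the covers are bijective.

The case $n=\omega$ follows by Lemma \ref{trunc} and Proposition \ref{postnikov}.
\end{proof}

\section{Rigidification of weak $n$-categories}\label{rigid}

In this section we prove Theorems A and B. We first lift diagrams from $\calW_n$ to
each of the models, and then give the obstruction to keeping two globularity
conditions.

\subsection{Rigidifying diagrams}
Let $0\le n\le\omega$. Let $\sfM$ be $\Tawg n$, or $\Ta n$, or $\CatS nS$ where $S$ has
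at most one element. The case $S=\emptyset$ is $\Catwg n$.

\begin{proposition}\label{lift}
Let $K$ be a small category, $X\colon K\to\sfM$ and $Y\colon K\to\calW_n$ diagrams, and
$u\colon Y\to|X|$ a map. Then there are a map $f\colon Z\to X$ of $K$-diagrams in
$\sfM$ and an equivalence $|Z|\simeq Y$ which identifies $|f|$ with $u$.
\end{proposition}

\begin{proof}
We construct maps $Z^{(j)}\to X^{(j)}$ of $K$-diagrams in $\calR_j$, starting with $u$.
Given the map for some $j<n$, form the $K$-diagram of $j$-simplicial spaces
\begin{equation}\label{E}
 E=A^jX\times_{\iota X^{(j)}}\iota Z^{(j)}.
\end{equation}
The projection $E\to\iota Z^{(j)}$ is surjective, being the pullback of a cover. So any
cover $A\to E$ covers $\iota Z^{(j)}$. By \eqref{step} it defines a map
\[
 Z^{(j+1)}=N(A,Z^{(j)})\to X^{(j+1)}
\]
which lifts the previous one, and $A^jZ=A$. We choose $A$ as follows.

If $\sfM$ is $\Catwg n$ or $\Tawg n$, we use Lemma \ref{cover} a).

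If $\sfM=\CatS n{\{i\}}$, we use Lemma \ref{cover} a) for $j\le i$, and Lemma
\ref{cover} b) with $d=i+1$ for $j>i$. In the latter case the three terms in \eqref{E}
are Segal, by Proposition \ref{describe} d) and Lemma \ref{basic} b). So $E$ is Segal.
Where $k_{i+1}=0$, the map $E\to\iota Z^{(j)}$ is an equivalence by Proposition
\ref{describe} e), and its target is a set by Lemma \ref{basic} a). Thus the lemma
applies, and $A\to\iota Z^{(j)}$ is bijective where $k_{i+1}=0$.

If $\sfM=\Ta n$, we arrange inductively that $A\to\iota Z^{(j)}$ is bijective on the
boundary. For $j=0$ any cover will do. For $j\ge1$, the map $E\to\iota Z^{(j)}$ is an
equivalence on the boundary by Proposition \ref{describe} e). Put
$D_{\uk,m}=E_{\uk,0}$ for $\uk\in\Delta^{j-1}$. This is a diagram of sets, and the
degeneracies give a map $D\to E$ which is an equivalence for $m=0$. It is also an
equivalence when $\uk$ is on the boundary, since then $Z^{(j)}_{\uk,\bullet}$ is the
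\v Cech nerve of a bijection. So Lemma \ref{cover} c) applies.

If $n$ is finite, $Z=Z^{(n)}$ is set-valued because $Y$ has values in $\calW_n$. If
$n=\omega$, the whole sequence defines a diagram $Z$ in $\sfR^\omega$. In both cases
$Z$ has values in $\sfM$ by Proposition \ref{describe}.
\end{proof}

\begin{theorem}\label{main}
Realization induces an equivalence $\sfM[W^{-1}]\simeq\calW_n$, and every diagram in
$\calW_n$ indexed by a small category lifts to $\sfM$.
\end{theorem}

\begin{proof}
The category $\sfM$ has finite products and realization preserves them. Let
$Y\colon K\to\calW_n$. Proposition \ref{lift}, with $X$ terminal, gives a lift of $Y$.
Given two lifts $X_1$ and $X_2$, apply the proposition to the diagonal
\[
 Y\to Y\times Y\simeq|X_1\times X_2| .
\]
This gives maps of lifts $X_1\leftarrow Z\to X_2$. By Lemma \ref{criterion},
realization is a localization. By Proposition \ref{describe} c), the maps which it
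inverts are the $n$-equivalences.
\end{proof}

This proves Theorem A, and the implication i)$\Rightarrow$ii) of Theorem B.

\begin{remark}\label{recover}
The two $2$-categories in the main theorem of \cite{PP} are full sub-$2$-categories of
the $2$-category of pseudo-functors $\dop\to\Cat$. For a biequivalence it suffices that
each object of either be equivalent there to an object of the other. Each such object
defines a Segal category $Y$ with values in $\calW_1$, the $(2,1)$-category of
categories. The covers of $\iota Y$ given by Lemma \ref{cover} a) and c) yield objects
of $\Catwg2$ and $\Ta2$ which are equivalent to $Y$ as pseudo-functors. So that theorem
is a single step of the construction above.

We do not use the discretization of \cite{PP}, which replaces $X_0$ by $X_0^d$ and
leaves the other terms unchanged. After that replacement the identity $d_0s_1=s_0d_0$
on $X_1$ holds in general only up to isomorphism.
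\end{remark}

\subsection{Two globularity conditions}
The obstruction is an Eckmann--Hilton argument, applied to one of the covers. Let
$\eta\in\pi_{m+1}S^m$ be the Hopf class for $m=2$, and its suspension for $m>2$.

\begin{proposition}\label{hopf}
Let $X\in\Catwg n$ be globular in two dimensions $i<i'$, and put $m=i'+1$. If $Y=|X|$
is a space, then $\alpha\circ\eta=0$ for all $y\in Y$ and $\alpha\in\pi_m(Y,y)$.
\end{proposition}

\begin{proof}
We have $2\le m<n$. Each $X^{(j)}$ is a diagram of spaces, and $X^{(j+1)}$ is the
\v Cech nerve of $A^jX\to X^{(j)}$. Choose vertices $x_j\in(A^jX)_{0,\dots,0}$ for
$j<m$, such that $x_0$ lies over $y$ and $x_{j+1}$ lies over $x_j$.

Let $U^0=Y$, and let $U^{j+1}$ be the \v Cech nerve of the base point $*\to U^j$.
Writing $\bar\Delta[k]$ for the $k$-simplex with its vertices identified, we have
\[
 U^j_{\uk}=\Map_*(\bar\Delta[k_1]\wedge\dots\wedge\bar\Delta[k_j],\,Y).
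\]
This is Segal, and contractible on the boundary. The vertices $x_j$ induce maps
$U^{j+1}\to X^{(j+1)}$. By induction these are levelwise inclusions of components,
since such maps are closed under limits.

Put $A=A^mX\times_{X^{(m)}}U^m$. This is an $m$-fold category which covers $U^m$. By
Proposition \ref{describe} e), it is a point wherever $k_{i+1}=0$ or $k_m=0$. Set the
other $m-2$ indices equal to $1$. We obtain a double category with one object and only
identity arrows, that is, a commutative monoid $M$. It comes with a bisimplicial cover
\[
 M^{st}\to\Map_*(\bar\Delta[s]\wedge\bar\Delta[t],\,\Omega^{m-2}Y).
\]
Evaluation gives a pointed map $\rB^2M\to\Omega^{m-2}Y$. Its restriction to the
$2$-sphere defined by $a\in M$ is the image of $a$ in $\Omega^mY$.

Choose $a\in M$ lying over $\alpha$, and let $\bbN\to M$ send $1$ to $a$. Then the
adjoint of $\alpha$ factors as
\[
 S^2\to\rB^2\bbN\to\rB^2M\to\Omega^{m-2}Y .
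\]
The maps $\rB(\bbN^s)\to\rB(\bbZ^s)$ are weak equivalences, so
$\rB^2\bbN\simeq K(\bbZ,2)$. This space has $\pi_3=0$, and hence $\alpha\circ\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem \ref{main} gives i)$\Rightarrow$ii), and ii)$\Rightarrow$iii) is clear. Suppose
that $S$ contains $i<i'$, and put $m=i'+1$. Then $m+1\le n$ and $\eta\ne0$ in
$\pi_{m+1}S^m$. By Proposition \ref{hopf}, the $n$-type of $S^m$ (or $S^m$ itself, if
$n=\omega$) is not the realization of an object of $\CatS nS$.
\end{proof}

\section{Model structures}\label{model}

In this section we prove the two parts of Theorem C.

\subsection{The model structure on weakly globular $n$-fold categories}
Let $0\le n\le\omega$. Recall that $A^jX=(p^{(j+1)}X)_{\bullet,0}$, so the following
conditions involve only strict structures.

\begin{definition}
A map $f\colon X\to X'$ in $\sfR^n$ is a \emph{cofibration} if, for all $j<n$, the map
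$A^jX\to A^jX'$ is the inclusion of a summand with free complement. It is a
\emph{fibration} if, for all $j<n$ and $\uk\in\Delta^j$, the functor
$(p^{(j+1)}f)_{\uk,\bullet}$ is an isofibration of categories.
\end{definition}

For $n=1$ these are the classes of the canonical model structure on $\Cat$.

\begin{lemma}\label{fib}
A map $f\colon X\to X'$ is a fibration if and only if, for all $j<n$, the following map
is a cover:
\begin{equation}\label{match}
 A^jX\to A^jX'\times_{\iota X'^{(j)}}\iota X^{(j)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\uk$. By Lemma \ref{trunc} and completeness, the category
$(p^{(j+1)}X)_{\uk,\bullet}$ has objects $(A^jX)_{\uk}$, and its isomorphisms are the
homotopy classes of paths in $\iota X^{(j)}_{\uk}$. Every component of the target of
\eqref{match} contains a triple $(a',b,\delta)$ with $a'\in(A^jX')_{\uk}$,
$b\in(A^jX)_{\uk}$ and $\delta$ a path from $a'$ to $fb$. An element $a$ maps to this
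component exactly when $fa=a'$ and some path from $a$ to $b$ lifts the homotopy class
of $\delta$. The existence of such an $a$ is the isofibration condition.
\end{proof}

\begin{lemma}\label{factor}
Let $f\colon X\to X'$ be a map in $\sfR^n$ with $X\in\Catwg n$. Every factorization
$|X|\to Y\to|X'|$ of $|f|$ in $\calW_n$ lifts to a factorization $X\to Z\to X'$ of $f$
into a cofibration and a fibration, with $Z\in\Catwg n$.
\end{lemma}

\begin{proof}
Suppose that $X^{(j)}\to Z^{(j)}\to X'^{(j)}$ has been constructed. It induces a map
from $A^jX$ to $E=A^jX'\times_{\iota X'^{(j)}}\iota Z^{(j)}$. Choose a free cover
$P\to E$ and put $A^jZ=A^jX\sqcup P$. This is a $j$-fold category which covers $E$, and
hence covers $\iota Z^{(j)}$. By \eqref{step} it defines the next factorization. The
claims follow from Proposition \ref{describe} d) and Lemma \ref{fib}.
\end{proof}

\begin{lemma}\label{filler}
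Consider a commutative square in $\sfR^n$ from a cofibration $Z\to Z'$ to a fibration
$X\to X'$. Every diagonal filler of its realization lifts to a diagonal filler
$Z'\to X$.
\end{lemma}

\begin{proof}
Suppose given a filler $Z'^{(j)}\to X^{(j)}$ in $\calR_j$. By \eqref{step}, a lift of
it to $\calR_{j+1}$ is a filler of the induced square from $A^jZ\to A^jZ'$ to the map
\eqref{match}. Now $A^jZ'=A^jZ\sqcup P$ with $P$ free, and \eqref{match} is a cover. So
such a filler exists by the Yoneda lemma. We conclude by induction on $j$.
\end{proof}

In particular, if every $A^jZ'$ is free, then every map $|Z'|\to|X|$ of weak
$n$-categories is the realization of a strict functor $Z'\to X$.

\begin{proof}[Proof of Theorem C a)]
The $n$-equivalences satisfy two-out-of-three and are closed under retracts, by
Proposition \ref{describe} c). Fibrations are closed under retracts, and every map to
the terminal object is one.

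Let $A\to A'$ be a retract of an inclusion $D\to D\sqcup P$ with $P$ free. The preimage
of $D$ in $A'$ is $A$, so $A'=A\sqcup Q$ where $Q$ is the preimage of $P$. Each
connected component of $Q$ is a retract of a representable. It is therefore
representable, since idempotents split in $\Delta^j$. So cofibrations are closed under
retracts.

Lemma \ref{factor}, with $Y=|X|$ or $Y=|X'|$, gives the two factorizations. In Lemma
\ref{filler}, if the cofibration or the fibration is an $n$-equivalence, then the
realized square has a filler. This gives the two lifting properties.

Products exist and are preserved, by Lemma \ref{pairs} b) and Proposition
\ref{describe} d). Finally let $X\to X'$ be a fibration and $X''\to X'$ any map. The
composite
\[
 A^jX\times_{A^jX'}A^jX''\to\iota X^{(j)}\times_{\iota X'^{(j)}}A^jX''
 \to\iota\bigl(X^{(j)}\times_{X'^{(j)}}X''^{(j)}\bigr)
\]
is a cover, because the first map is a pullback of \eqref{match} and the second is a
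pullback of $A^jX''\to\iota X''^{(j)}$. Its source is a $j$-fold category. Since $N$
preserves limits, the pullbacks $X^{(j)}\times_{X'^{(j)}}X''^{(j)}$ form the tower of
an object of $\Catwg n$. This object is the required pullback, and its realization is
$|X|\times_{|X'|}|X''|$.
\end{proof}

\subsection{The obstruction on all $n$-fold categories}
We prove Theorem C b) in a form which also covers multisimplicial sets.

\begin{theorem}\label{nogo}
Let $2\le n<\omega$, let $\sfM$ be $\Catwg n$ or $\Tawg n$, and let $\sfE$ be a full
subcategory of $n$-simplicial sets containing the $n$-fold categories. There is no
model structure on $\sfE$ in which all fibrant objects lie in $\sfM$ and the weak
equivalences in $\sfE\cap\sfM$ are the $n$-equivalences.
\end{theorem}

\begin{proof}
Suppose there is one. Call an object \emph{contractible} if its map to the terminal
object is a weak equivalence. We place categories in direction $1$, and double
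categories in directions $1$ (horizontal) and $2$ (vertical), keeping them constant in
the other directions. Let $H$ be the category $0\to1$. Let $V$ be the group $\bbZ$,
placed instead in direction $2$.

\emph{Step 1: $V$ is contractible.}
Let $V\to Z$ be a fibrant replacement. As $V$ is constant in direction $1$, this map
factors through the object $Z'$ which is constant in direction $1$ with value $Z_0$.
Now $Z'$ is homotopically discrete, so it is a coproduct of objects of $\Catwg n$ whose
realizations are points. Since $V$ is connected, it maps into one of them. So the weak
equivalence $V\to Z$ factors through a contractible object. Hence $V$ is a retract of
the terminal object in $\Ho(\sfE)$, and $V$ is contractible.

\emph{Step 2: for some fibrant $Z$, the category $p^{(1)}Z$ is not skeletal.}
Suppose otherwise. An equivalence of skeletal categories is an isomorphism, so
$p^{(1)}$ inverts the weak equivalences between fibrant objects. It therefore
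identifies maps between fibrant objects which agree in $\Ho(\sfE)$.

Let $f,g\colon\bbZ\to\Sigma_3$ be distinct conjugate homomorphisms, viewed as functors.
They are the two restrictions of a functor $\bbZ\times I\to\Sigma_3$, where $I$ is the
contractible groupoid on two objects. The projection $\bbZ\times I\to\bbZ$ is an
$n$-equivalence, so $f=g$ in $\Ho(\sfE)$. Choose trivial cofibrations $\bbZ\to R$ and
$s\colon\Sigma_3\to R'$ with fibrant targets, and extend $sf$ and $sg$ to maps
$R\to R'$. These extensions agree in $\Ho(\sfE)$, so $p^{(1)}(s)f=p^{(1)}(s)g$. This is
impossible, because $p^{(1)}(s)$ is faithful.

\emph{Step 3: a contractible object which separates the ends of $H$.}
Take $Z$ as in Step 2. Choose an isomorphism of $p^{(1)}Z$ between distinct objects and
represent it by an element of $Z_{1,0,\dots,0}$, that is, by a map $H\to Z$. The
realization of this map classifies an equivalence, so it factors through a point. By
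Lemma \ref{factor}, $H\to Z$ factors through a contractible $P'\in\Catwg n$. Factor
$P'\to Z$ in $\sfE$ as a trivial cofibration $P'\to P$ followed by a fibration. Then
$P\to*$ is a trivial fibration.

Let $J$ be the contractible groupoid with object set $\bbZ$. Choose a function
$Z_0^d\to\bbZ$ with values $0$ and $1$ at the two ends of $H$. It defines a map
$Z\to J$, and the composite $H\to P\to Z\to J$ is the arrow $0\to1$.

\emph{Step 4: the contradiction.}
Factor the projection $H\times V\to V$ as a cofibration $H\times V\to C$ followed by a
weak equivalence $C\to V$. By Step 1, $C$ is contractible. The map
$H\times V\to H\to P$ extends to $C$, since $P\to*$ is a trivial fibration. We obtain a
map $C\to J\times V$ which extends the inclusion of $H\times V$.

Let $D\in\Catwg n$ be the double category with one object, only identity arrows, and
$\bbZ$ as its group of squares. A square of $J\times V$ is a pair $(a\to b,\,v)$ with
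$a,b,v\in\bbZ$. The formula
\[
 (a\to b,\,v)\longmapsto(b-a)\,v
\]
is additive under both compositions and vanishes on both kinds of identity squares. So
it defines a double functor $J\times V\to D$. Choose trivial cofibrations $C\to C'$ and
$D\to D'$ with fibrant targets, and extend $C\to J\times V\to D\to D'$ to $C'\to D'$.

Now evaluate at $k_1=1$. The summand of $(H\times V)_1$ over the arrow $0\to1$ maps
isomorphically to $D_1$. Hence $D_1\to D'_1$ factors through $C'_1$. As $D\to D'$ is an
$n$-equivalence, $|D_1|=\rB\bbZ\to|D'_1|$ is the inclusion of a summand. But $|C'|$ is
a point, so $|C'_1|$ is a set. This is a contradiction.
\end{proof}

\section{Groupoidal weakly globular $n$-fold categories}\label{grpd}

In this section we restrict Theorem \ref{main} to structures whose higher cells are
invertible.

\begin{definition}
Let $m$ be finite and $m\le n\le\omega$. An object $X\in\Catwg n$ is \emph{groupoidal
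above dimension $m$} if the category $(p^{(j+1)}X)_{\uk,\bullet}$ is a groupoid for all
$m\le j<n$ and $\uk\in\Delta^j$. It is \emph{groupoidal} if this holds with $m=0$.
\end{definition}

\begin{corollary}
Let $S$ have at most one element. Localize at the $n$-equivalences the full subcategory
of $\CatS nS$ whose objects are groupoidal above dimension $m$. The result is
equivalent to $\calC_{n,m}$ if $n$ is finite, and to the $\infty$-category $\calC_m$ of
$(\infty,m)$-categories if $n=\omega$. In particular, the groupoidal objects present
the $\infty$-category of $n$-types, and of all spaces if $n=\omega$.
\end{corollary}

\begin{proof}
The category $(p^{(j+1)}X)_{\uk,\bullet}$ is equivalent to the homotopy category of
$X^{(j)}_{\uk}$. If $|X|\in\calC_m$, then $X^{(j)}$ is a diagram of spaces for
$j\ge m$, so $X$ is groupoidal above dimension $m$. Conversely, by \eqref{nerve}, every
$j$-fold iterated hom object of $|X|$ is a summand of $X^{(j)}_{1,\dots,1}$. So if $X$
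is groupoidal above dimension $m$, all morphisms of $|X|$ of dimension greater than $m$
are invertible, and $|X|\in\calC_m$. The subcategory in question is therefore the
preimage of $\calW_n\cap\calC_m$. The claim follows from the proof of Theorem
\ref{main} and the last assertion of Lemma \ref{criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} K. Arakawa, B. Cnossen, \emph{A short proof of the universality of the
relative Rezk nerve}, arXiv:2505.14123.

\bibitem{AF} D. Ayala, J. Francis, \emph{Flagged higher categories}, Contemp. Math. 718
(2018), 137--173.

\bibitem{BP} D. Blanc, S. Paoli, \emph{Segal-type algebraic models of $n$-types},
Algebr. Geom. Topol. 14 (2014), 3419--3491.

\bibitem{CH} G. Caviglia, G. Horel, \emph{Rigidification of higher categorical
structures}, Algebr. Geom. Topol. 16 (2016), 3533--3562.

\bibitem{ChH} C. Chanavat, A. Hadzihasanovic, \emph{Semi-strictification of
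$(\infty,n)$-categories}, arXiv:2507.00146.

\bibitem{FP} T. M. Fiore, S. Paoli, \emph{A Thomason model structure on the category of
small $n$-fold categories}, Algebr. Geom. Topol. 10 (2010), 1933--2008.

\bibitem{FPP} T. M. Fiore, S. Paoli, D. Pronk, \emph{Model structures on the category
of small double categories}, Algebr. Geom. Topol. 8 (2008), 1855--1959.

\bibitem{GH} D. Gepner, R. Haugseng, \emph{Enriched $\infty$-categories via
non-symmetric $\infty$-operads}, Adv. Math. 279 (2015), 575--716.

\bibitem{Go} Z. Goldthorpe, \emph{Homotopy theories of $(\infty,\infty)$-categories as
universal fixed points with respect to enrichment}, arXiv:2307.00442.

\bibitem{H15} R. Haugseng, \emph{Rectification of enriched $\infty$-categories},
Algebr. Geom. Topol. 15 (2015), 1931--1982.

\bibitem{H18} R. Haugseng, \emph{On the equivalence between $\Theta_n$-spaces and
iterated Segal spaces}, Proc. Amer. Math. Soc. 146 (2018), 1401--1415.

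\bibitem{Hi} V. Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy
Appl. 18 (2016), 27--48.

\bibitem{Lu} J. Lurie, \emph{$(\infty,2)$-categories and the Goodwillie calculus I},
arXiv:0905.0462.

\bibitem{MG} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom.
Topol. 19 (2019), 3217--3260.

\bibitem{MSV} L. Moser, M. Sarazola, P. Verdugo, \emph{A 2Cat-inspired model structure
for double categories}, arXiv:2004.14233.

\bibitem{Pa09} S. Paoli, \emph{Weakly globular cat$^n$-groups and Tamsamani's model},
Adv. Math. 222 (2009), 621--727.

\bibitem{Pa16} S. Paoli, \emph{Weakly globular $n$-fold categories as a model of weak
$n$-categories}, arXiv:1609.04072.

\bibitem{Pa19} S. Paoli, \emph{Simplicial Methods for Higher Categories: Segal-type
Models of Weak $n$-Categories}, Algebra and Applications 26, Springer, 2019.

\bibitem{PP} S. Paoli, D. Pronk, \emph{Bicategories and weakly globular double
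categories}, arXiv:1210.4056.

\bibitem{Po} A. J. Power, \emph{A general coherence result}, J. Pure Appl. Algebra 57
(1989), 165--173.

\bibitem{Si} C. Simpson, \emph{Homotopy Theory of Higher Categories}, New Mathematical
Monographs 19, Cambridge University Press, 2012.

\bibitem{Ta} Z. Tamsamani, \emph{Sur des notions de $n$-cat\'egorie et
$n$-groupo\"{\i}de non strictes via des ensembles multi-simpliciaux}, $K$-Theory 16
(1999), 51--99.

\end{thebibliography}

\end{document}
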